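\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mmod}{\,\mathrm{mod}\,}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Gap distribution of $\sqrt{n} \pmod 1$ and the size of the error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J71; 11L07; 37A44}
\keywords{gap distribution; rate of convergence; large sieve}

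\begin{abstract}
Elkies and McMullen showed that the gaps of $\sqrt n \mmod 1$ have a limit law, and Browning and Vinogradov obtained the rate $N^{-1/68+\eps}$. We determine the true exponent in mean square. For $N\le n<2N$ and smooth test functions, the error is $O(N^{-1/4+\eps})$ in mean square over $N$, and a secondary term shows that $1/4$ is best possible. For every individual $N$ the error is $O(N^{-1/6+\eps})$. We also prove a limit theorem with a power saving for all ranges $A\le n<B$ with $\sqrt B-\sqrt A\to\infty$, a condition that cannot be dropped. In the setting of Browning and Vinogradov it replaces $1/68$ by $1/10$.
\end{abstract}

\maketitle

\section{Introduction}

The points $\sqrt n \mmod 1$ with $N\le n<2N$ cut the circle into arcs, called \emph{gaps}, of average length about $1/N$. For real $N\ge2$ let
$$
S_f(N):=\sum_{g} f(Ng),
$$
where $g$ runs over the lengths of these gaps. For other non-integer powers of $n$ the rescaled gaps are conjectured to be exponentially distributed. For square roots, Elkies and McMullen \cite{EM} used Ratner's theorem to find a different law, although the pair correlation is Poissonian once the squares are removed \cite{EMV}. Radziwi\l\l{} and Technau \cite[Theorem 1]{RT} gave a second proof, by the circle method. In their formulation there is a density $P$ such that
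\begin{equation}\label{eq:EM}
E_f(N):=\frac{S_f(N)}{N}-\int_{\R} f(t)P(t)\,dt\longrightarrow 0
\qquad\text{for all } f\in C_c^\infty(\R).
\end{equation}

Neither proof gives a rate, and Elkies and McMullen \cite[\S3.6]{EM} asked for one. The best rate that we know of in the literature is due to Browning and Vinogradov \cite{BV}, who built on work of Str\"ombergsson \cite{S2}. They showed that, for $n\le N$, the proportion of gaps shorter than $t/N$ is within
\begin{equation}\label{eq:BV}
O_\eps\big((t^{-2}+t)N^{-1/68+\eps}\big)
\end{equation}
of its limit. Our first two theorems identify the exponent in \eqref{eq:EM} in mean square.

\begin{theorem}\label{thm1}
Let $f\in C_c^\infty(\R)$ and $\eps>0$. Then
$$
\Big(\frac1Y\sum_{Y\le N<2Y}|E_f(N)|^2\Big)^{1/2}\ll_{f,\eps}Y^{-1/4+\eps}.
$$
In particular $E_f(N)\ll N^{-1/4+\eps}$ outside a set of density zero. Moreover, for every $N$,
$$
E_f(N)\ll_{f,\eps}N^{-1/6+\eps}.
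$$
\end{theorem}

\begin{theorem}\label{thm2}
For each $f\in C_c^\infty((0,\frac12))$ there is a constant $\mathfrak s(f)$ such that, for all $W\in C_c^\infty((0,\infty))$,
$$
\frac1Y\sum_N W\Big(\frac NY\Big)E_f(N)=\frac{\mathfrak s(f)}{Y^{1/4}}\int_0^\infty \frac{W(y)}{y^{1/4}}\,dy+O_{f,W}\Big(\frac{1}{Y^{1/4}(\log Y)^{1/65}}\Big).
$$
If $f\ge0$ is non-zero, then $\mathfrak s(f(\cdot/\lambda))>0$ for all small $\lambda>0$. Hence the exponent $1/4$ in Theorem \ref{thm1} is optimal.
\end{theorem}

The third theorem allows sharp cut-offs in the gap length and arbitrary ranges of $n$. For $0\le\kappa\le1$ put $p_\kappa(u):=1+\kappa(2u-1)$ and
$$
\cT(\theta_1,\theta_2):=\{(u,v)\in\R^2: 0\le u<1,\ \theta_1p_\kappa(u)<v\le\theta_2p_\kappa(u)\}.
$$
With $\nu$ the invariant probability measure on the space of unimodular lattices $L\subset\R^2$, define
$$
D_\kappa(t):=\int_0^1p_\kappa(u)\,\nu\big\{L:(L+(u,0))\cap\cT(0,t)=\emptyset\big\}\,du .
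$$

\begin{theorem}\label{thm3}
Let $1\le A<B$ be integers with $K:=\sqrt B-\sqrt A\ge2$, and let $\kappa:=K/(\sqrt A+\sqrt B)$. For every $t\geq 0$, the proportion of gaps of $\{\sqrt n\mmod 1\}_{A\le n<B}$ that are longer than $t/(B-A)$ equals
$$
D_\kappa(t)+O_\eps\big((1+t)^2K^{-1/5+\eps}\big).
$$
\end{theorem}

\begin{rem}
\phantom{a}
\begin{enumerate}
\item[(a)] Siegel's mean value formula gives $D_\kappa(t)-D_{\kappa'}(t)\ll(1+t)|\kappa-\kappa'|$. So for $n\le N$ we obtain the error $(1+t)^2N^{-1/10+\eps}$, which is smaller than \eqref{eq:BV} whenever \eqref{eq:BV} is non-trivial.
\item[(b)] If $B-A=o(A)$ and $(B-A)/\sqrt A\to\infty$, the limit is $D_0$. This is the gap law of $m\alpha\mmod 1$ averaged over $\alpha$, for which see \cite{PSZ}. The condition $K\to\infty$ is needed. Indeed, all rescaled gaps but one are at most $K+K^2$. On the other hand $D_0(t)>0$ for every $t$, as one sees by taking $u$ near $1$ and $L$ with a very short, nearly horizontal vector.
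\item[(c)] We do not prove that $E_f(N)\ll N^{-1/4+\eps}$ for \emph{every} $N$. For this our method would need a power saving when the sums \eqref{eq:T} are averaged over the modulus, and we save only a power of the logarithm. We also do not claim that the exponent in Theorem \ref{thm3} is sharp.
\end{enumerate}
\end{rem}

\subsection{Notations and conventions}
We write $e(x):=e^{2\pi ix}$, $x_+:=\max(x,0)$ and $(u,v)\wedge(u',v'):=uv'-u'v$. A bar denotes a modular inverse. For a function $G(\delta,u,\gamma,\gamma')$ we set
$$
\widehat G(\xi_1,\xi_2;\gamma,\gamma'):=\iint G(\delta,u,\gamma,\gamma')\,e(-\xi_1\delta-\xi_2u)\,d\delta\,du .
$$
For a function $\Phi$ of $M$ we set $\|\Phi\|_X^2:=X^{-1}\int_X^{2X}|\Phi(M)|^2dM$. The notation $U\lesssim V$ means $U\ll_\eps X^\eps V$ for every $\eps>0$, and \emph{negligible} means smaller than every power of $1/X$. The space of translates of unimodular lattices is denoted by $\mathcal X$, and carries its $\mathrm{ASL}_2(\R)$-invariant probability measure.

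\subsection{Outline of proof}

The gap statistic is the average of a discontinuous function along a curve in $\mathcal X$, and smoothing this function is expensive. For Theorem \ref{thm1} we instead describe its singularities exactly. For a weight $G$ and $M>0$ put
$$
\cS(G;M):=\sum_{\substack{c\ge1,\ c',b,n\in\Z\\ bc'\equiv-1\mmod c}}G\Big(cn-\frac{b^2}{4c},\frac{b}{2cM},\frac cM,\frac{c'}M\Big),
\qquad I(G):=\frac{12}{\pi^2}\int\frac{G}{\gamma}\,d\delta\,du\,d\gamma\,d\gamma',
$$
and $\cE(G;M):=\cS(G;M)-M^2I(G)$. We call $G$ \emph{admissible of height} $\beta\ge1$ if
\begin{equation}\label{eq:adm}
G=\psi(\delta,u,\gamma,\gamma')\,\chi(\delta)\prod_{\lambda\in\mathcal L}\one(u+\lambda_1\gamma+\lambda_2\gamma'\ge\beta_\lambda).
\end{equation}
Here $\mathcal L\subset\Z^2$ is bounded, $\beta_\lambda\ge1$, and $\chi$ is either $1$ or $(\delta-\delta_0)_+$ with $\delta_0\ll1$. The function $\psi$ is smooth, has derivatives of each order $O(1)$, and is supported where $\gamma\asymp1$ and $|\delta|+|u-\beta|+|\gamma'|\ll1$. Later estimates may depend on the constants implicit in this definition.

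\begin{prop}\label{prop1}
Let $f\in C_c^\infty((0,\infty))$. There are finitely many admissible weights $G_j$ of height $1$, independent of $N$, such that
$S_f(N)=\sum_j\cS(G_j;\sqrt N)+O(1)$.
\end{prop}

The point is that each term has only one kink, and that the kink is flat. Short gaps have a simpler description.

\begin{prop}\label{prop2}
Let $f\in C_c^\infty((-\frac12,\frac12))$ and $M=\sqrt N$. With $\delta=cn-b^2/(4c)$, $u=b/(2cM)$ and $\gamma=c/M$,
$$
S_f(N)=\sum_{c\ge1}\ \sum_{\substack{b,n\in\Z\\(b,c)=1}}f\Big(\frac{|\delta|}{2u(u+\gamma)}\Big)\one(1\le u<\sqrt2-\gamma)+O(M).
$$
For each $c$ the inner sum has $O(M)$ non-zero terms.
\end{prop}

Theorem \ref{thm1} follows from these two reductions and the next estimate.

\begin{prop}\label{prop3}
If $G$ is admissible of height $\beta\ll X$, then $\|\cE(G;\cdot)\|_X\lesssim\beta^{1/2}X^{3/2}$.
\end{prop}

To prove it we cut $G$ into smooth pieces. An \emph{atom of type $(R,H,J)$ and height $\beta\geq 1$} is a smooth function $G$ that satisfies
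$$
\partial_\delta^{j_1}\partial_u^{j_2}\partial_\gamma^{j_3}\partial_{\gamma'}^{j_4}G\ll R^{j_1}H^{j_2}J^{j_3+j_4}
$$
and is supported where
$$
\gamma\asymp1,\quad \gamma'\ll1,\quad \delta-\delta_0\ll R^{-1},\quad u-\beta\ll H^{-1},\quad \ell(\gamma,\gamma')\ll J^{-1}.
$$
Here $\delta_0\ll1$, and $\ell$ is an affine function whose gradient has size $\asymp1$.

\begin{prop}\label{prop4}
Let $1\le R,H\ll X^{1/2}$, $1\le J\ll H$ and $\beta\ll X$. Every atom $G$ of type $(R,H,J)$ and height $\beta$ satisfies $\|\cE(G;\cdot)\|_X\lesssim R\,\beta^{1/2}X^{3/2}$.
\end{prop}

This is the main estimate of the paper. Nothing is lost in $H$ or $J$, so the jumps of \eqref{eq:adm} cost nothing. The factor $R$ is exactly compensated by the size of a kink at scale $1/R$. The proof combines Weil's bound, Plancherel's theorem in $M$ (in the spirit of Gallagher's lemma \cite{Ga}), and the large sieve.

The secondary term in Theorem \ref{thm2} comes from quadratic Gauss sums. The remaining exponential sums are smaller on average by a power of the logarithm. We show this by the method of Hooley \cite{Ho}, as developed in \cite{FM,KS}.

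For Theorem \ref{thm3} we use a version of \cite[Theorem 1.1]{BV} with $L^2$-norms, uniform under translations.

\begin{prop}\label{prop5}
Let $K\ge2$, $1\le R\le K$ and $a\in\R$, and put
$$
\Lambda_x:=\big\{\big((m+x-a)/K,\ K(n-(m+x)^2)\big):m,n\in\Z\big\}\in\mathcal X .
$$
Let $F$ be smooth on $\mathcal X$. Suppose that, for every product $\mathcal D$ of $j\le6$ elements of a fixed basis of the Lie algebra of $\mathrm{ASL}_2(\R)$,
$$
\|\mathcal DF\|_{L^2(\mathcal X)}\le \mathcal AR^j,\qquad\sup_L\int_{\R^2/L}|\mathcal DF(L+\bz)|\,d\bz\le R^j .
$$
Then
$$
\int_0^1F(\Lambda_x)\,dx=\int_{\mathcal X}F+O_\eps\big(\mathcal AR^2K^{-1/2+\eps}+R^4K^{-1+\eps}\big).
$$
\end{prop}

\section{Preliminary Lemmas}

For $k\ne0$ and $l\in\Z$ let
\begin{equation}\label{eq:T}
T_q(k,l):=\sum_{\substack{x\mmod 2q\\(x,q)=1}}e\Big(-\frac{kx^2}{4q}+\frac{l\overline x}{q}\Big),\qquad T_q^*(k):=\max_l|T_q(k,l)|.
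\end{equation}
The first bound below is contained in \cite[Lemma 4.2]{BV}. The second follows from it by summation.

\begin{lemma}\label{le:weil}
We have $T_q^*(k)\ll3^{\omega(q)}(q,6^\infty)^{1/4}(q,k)^{1/2}q^{1/2}$, and hence
$$
\sum_{q\le y}\frac{T_q^*(k)^2}{q}\ll_\eps y\,(|k|y)^\eps .
$$
\end{lemma}

For a prime $p>3$ put $t_p(\lambda):=\sum_{x\ne0}e((\lambda x^2+\overline x)/p)$, with $x$ running over $\mathbb F_p$. Weil's bound gives $|t_p|\le3\sqrt p$. For $b\ne0$ we have $\sum_{x\neq 0} e((ax^2+b\overline x)/p)=t_p(ab^2)$. Let
$$
m_p:=\max_{\lambda\ne0}\frac1{p-1}\sum_{\mu\ne0}\frac{|t_p(\lambda\mu^3)|}{\sqrt p}.
$$

\begin{lemma}\label{le:vertical}
We have $m_p\le1+O(p^{-1/2})$. If $p\equiv2\mmod3$, then $m_p\le\frac{31}{32}+O(p^{-1/2})$.
\end{lemma}

\begin{proof}
The equation $\lambda x^2+\overline x=\lambda y^2+\overline y$ holds if and only if $x=y$ or $\lambda xy(x+y)=1$. The latter curve is a smooth cubic, so there are $2p+O(\sqrt p)$ solutions in all. By orthogonality, the mean of $|t_p(\lambda\mu^3)|^2/p$ over $\mu\neq0$ is $1+O(p^{-1/2})$. This gives the first claim.

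Let $\rho(s):=(1-s^2)(1-\overline s)^2$ and let $\chi$ be the Legendre symbol. Substituting $y=sx$ in the double sums gives, for $ab\neq0$,
$$
|t_p(\lambda)|^2=p-2+\sum_{s\ne0,\pm1}t_p(\lambda\rho(s)),\qquad
\sum_{\lambda\in\mathbb F_p}t_p(a\lambda)\overline{t_p(b\lambda)}=p^2\one(a=b)-p(1+\chi(ab)).
$$
As $\sum_s\chi(\rho(s))\ll1$, it follows that
$$
\sum_\lambda\big(|t_p(\lambda)|^2-p+2\big)^2=p^2\,\#\{(s,s'):\rho(s)=\rho(s')\}-p^3+O(p^2).
$$
For $s\ne s'$ and $y=ss'$, the equation $\rho(s)=\rho(s')$ reads $(s+s')(y^2+1)=2y(y+1)$. Then
$$
(s-s')^2=-4y(y^2+y+1)(y-1)^2/(y^2+1)^2 .
$$
By Hasse's bound there are $\sum_y(1+\chi(-y(y^2+y+1)))+O(1)=p+O(\sqrt p)$ such pairs.

So, with $Z=|t_p(\lambda)|/\sqrt p$, the mean of $(Z^2-1)^2$ over $\lambda\ne0$ is $1+O(p^{-1/2})$. Since $Z\le3$, we have
$$
2Z=1+Z^2-(Z-1)^2\le1+Z^2-\tfrac1{16}(Z^2-1)^2.
$$
Cubing is a bijection when $p\equiv2\mmod3$, and averaging proves the second claim.
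\end{proof}

\begin{lemma}\label{le:hooley}
For $kl\ne0$ and $y\ge1$,
$$
\sum_{q\le y}\frac{|T_q(k,l)|}{\sqrt q}\ll_\eps|k|^{1/2}|kl|^\eps\frac{y}{(\log 2y)^{1/65}}.
$$
\end{lemma}

\begin{proof}
We may assume that $y$ is large. Put $\log z=\log y/(\log\log y)^2$. Write $q=q_0q_1q_2$, where $q_1$ and $q_2$ are the products of the primes $p\nmid6kl$ dividing $q$ exactly once, with $p\le z$ and $p>z$ respectively. By the Chinese remainder theorem and Lemma \ref{le:weil},
$$
\frac{|T_q(k,l)|}{\sqrt q}\ll|k|^{1/2}\,r(q_0)\,3^{\omega(q_2)}\prod_{p\mid q_1}\frac{\big|t_p\big(-kl^2\,\overline{4(q/p)^3}\big)\big|}{\sqrt p},
\qquad r(q_0):=3^{\omega(q_0)}(q_0,6^\infty)^{1/4}.
$$
An Euler product gives $\sum_{q_0}r(q_0)q_0^{-3/4}\ll|kl|^\eps$, so the terms with $q_0>y^{1/8}$ save a power of $y$. For the terms with $q_1>y^{1/8}$ we insert the factor $(q_1/y^{1/8})^{1/\log z}$. This saves $\exp(-(\log\log y)^2/8)(\log y)^{O(1)}$, which is enough.

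In the remaining terms we split $q_2$ into reduced classes modulo $q_1$. By Shiu's theorem \cite{Sh}, the sum of $3^{\omega(q_2)}$ over $q_2\le y/(q_0q_1)$ in one class is
$$
\ll\frac{y}{q_0q_1\varphi(q_1)\log y}\exp\Big(\sum_{z<p\le y}\frac3p\Big)\ll\frac{y(\log\log y)^6}{q_0q_1\varphi(q_1)\log y}.
$$
The product over $p\mid q_1$ depends only on the class, and its mean over the classes is at most $\prod_{p\mid q_1}m_p$. Finally, $\prod_{3<p\le z}(1+m_p/p)\ll(\log y)^{63/64}$ by Lemma \ref{le:vertical}.
\end{proof}

When $l=0$ there is a main term.

\begin{lemma}\label{le:gauss}
Write $|k|=t^2m$ with $m$ square-free, and let $\sigma(m)$ be the sum of the divisors of $m$. For $y>0$,
$$
\sum_{q\le y}\frac{T_q(k,0)}{\sqrt q}=\mathfrak a(k)y+O(|k|^{1/2}y^{4/5}),\qquad
\mathfrak a(k):=\frac{6\sqrt2}{\pi^2}\,e\Big(-\frac{\operatorname{sgn}k}8\Big)\frac{\sqrt m}{\sigma(m)}.
$$
\end{lemma}

\begin{proof}
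We may take $k>0$ and $y\ge1$. M\"obius inversion and the reciprocity law for Gauss sums give
$$
\frac{T_q(k,0)}{\sqrt q}=e(-\tfrac18)\sqrt{\frac2k}\sum_{gq'=q}\frac{\mu(g)}g\sum_{j\mmod kg}e\Big(\frac{q'j^2}{kg}\Big).
$$
The inner sum is $\ll\sqrt{kg(kg,q')}$ and has period $kg$ in $q'$. Its mean is $\#\{j\mmod kg:kg\mid j^2\}$, which equals $t\,(m,g)$ for square-free $g$. So its sum over $q'\le y/g$ is
$$
t\,(m,g)\,y/g+O\big((kg)^{1/2+\eps}\min(kg,y/g)\big).
$$
We bound the minimum by $(kg)^{1/4}(y/g)^{3/4}$ and sum over $g\le y$. It remains to use
$\sum_{g}\mu(g)(m,g)g^{-2}=6m/(\pi^2\sigma(m))$; the terms $g>y$ contribute $O(y^{1/2})$ to the result.
\end{proof}

These sums enter through the following summation formula.

\begin{lemma}\label{le:poisson}
Let $G$ be continuous on $\{\gamma>0\}$, with bounded support and with $\widehat G\ll(1+|\xi_1|)^{-2}(1+|\xi_2|)^{-2}$. Write $\gamma=c/M$ and $\gamma'=c'/M$. Then
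\begin{multline*}
\cS(G;M)=\sum_{\substack{c\ge1\\(c,c')=1}}\frac2\gamma\Big(\widehat G(0,0;\gamma,\gamma')+O\Big(\sum_{j\ne0}|\widehat G(0,Mj;\gamma,\gamma')|\Big)\Big)\\
+\sum_{k\ne0}\sum_{q\ge1}\sum_{\substack{x\mmod2q\\(x,q)=1}}e\Big(-\frac{kx^2}{4q}\Big)\Theta_{k,q}\Big(\frac{\overline x}q\Big).
\end{multline*}
Here $\Theta_{k,q}$ is the $1$-periodic function
\begin{equation}\label{eq:Theta}
\Theta_{k,q}(y):=\sum_{\substack{h,a,h',a'\in\Z\\ ha'-h'a=1,\ c>0}}\frac1\gamma\,\widehat G\Big(\frac{kq}c,\frac{kh}\gamma;\gamma,\gamma'\Big)e\Big(\frac{kh^2}{4c^2q}\Big),
\end{equation}
in which $c=q(hy-a)$ and $c'=q(h'y-a')$.
\end{lemma}

\begin{proof}
Write $b=2cm+d$ with $d\mmod2c$. Poisson summation in $n$ and $m$ gives
\begin{equation}\label{eq:poisson}
\cS(G;M)=\sum_{r,j\in\Z}\ \sum_{c,c'}\ \sum_{\substack{d\mmod2c\\ dc'\equiv-1\mmod c}}\frac1\gamma\,\widehat G\Big(\frac rc,\frac{cj+rd}\gamma;\gamma,\gamma'\Big)e\Big(\frac{jd}{2c}+\frac{rd^2}{4c^2}\Big).
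\end{equation}
The terms $r=0$ give the first sum. For $r\ne0$ the phase equals $(cj+rd)^2/(4c^2r)-j^2/(4r)$, so the summand is invariant under $(d,j)\mapsto(d+2c,j-2r)$. We may therefore sum over $j\mmod2r$ and over all integers $c>0,d,c',d'$ with $cd'-c'd=1$.

Write $(r,j)=k(q,x)$ with $q\ge1$ and $(x,q)=1$, and choose $x^*$ with $x\overline x+qx^*=1$. The substitution
$$
(c,d)=h(\overline x,x^*)-a(q,-x),\qquad(c',d')=h'(\overline x,x^*)-a'(q,-x)
$$
is a bijection on integer points. It satisfies $cd'-c'd=ha'-h'a$ and $cj+rd=kh$, which proves the formula.
\end{proof}

When the Fourier series of $\Theta_{k,q}$ converges absolutely, the sum over $x$ equals $\sum_lT_q(k,l)\widehat\Theta_{k,q}(l)$.

\section{Proof of Proposition \ref{prop1}}\label{se:prop1}

\subsection{Passing to lattices}
Let $M=\sqrt N$. Following \cite{EM}, consider
$$
\Lambda_x:=\big\{\big((m+x)/M,\ M(n-(m+x)^2)\big):m,n\in\Z\big\}.
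$$
Replacing $n$ by $n+m^2$ shows that $\Lambda_x\in\mathcal X$. Call $v/(2u)$ the \emph{slope} of $(u,v)$, and call $\{1\le u<\sqrt2\}$ the \emph{strip}.

Suppose that $f$ is supported in $[t_1,t_2]$ with $t_1>0$. Choose $\eta\in C_c^\infty((-t_1/4,t_1/4))$ with integral $1$, and put
$$
\Omega(\theta_-,\theta_+):=f(\theta_+-\theta_-)\,\eta\big(\tfrac12(\theta_-+\theta_+)\big).
$$
This function has compact support in $(-\infty,0)\times(0,\infty)$. For $\Lambda\in\mathcal X$ let $\theta_-$ be the largest non-positive slope, and $\theta_+$ the smallest positive slope, of a point of $\Lambda$ in the strip. Set $F(\Lambda):=\Omega(\theta_-,\theta_+)$, with the value $0$ if one of them does not exist. We claim that
\begin{equation}\label{eq:orbit}
S_f(N)=N\int_0^1F(\Lambda_x)\,dx+O(1).
\end{equation}

The identity is exact if the slopes are replaced by the numbers $N(\sqrt n-m-x)$ with $N\le n<2N$. In a bounded range these differ from the slopes by $O(M^{-3})$. This changes $F$ by $O(M^{-3})$, since $\Omega$ is smooth and vanishes near the axes. In the same range $(m+x)^2=n+O(1/M)$. So the condition $N\le n<2N$ agrees with membership in the strip for all but $O(1)$ values of $n$, and these affect a set of $x$ of measure $O(1/N)$. This proves \eqref{eq:orbit}.

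The function $F$ has compact support. Indeed, if $F(\Lambda)\ne0$, the points $\bz_\pm$ of slopes $\theta_\pm$ satisfy $|\bz_+-\bz_-|\asymp1$. If the underlying lattice had a very short vector $\bw$, the integer $\bw\wedge(\bz_+-\bz_-)$ would vanish. The segment from $\bz_-$ to $\bz_+$ would then contain a point of $\Lambda$ of intermediate slope, which is impossible. Mahler's criterion now applies.

\subsection{The singularities}
A \emph{frame} of $\Lambda$ is a triple $(\bz,\bw,\bw')$ with $\bw\wedge\bw'=1$ and $\Lambda=\bz+\Z\bw+\Z\bw'$. Put $\bz_\lambda:=\bz+\lambda_1\bw+\lambda_2\bw'$. Let $u,\gamma,\gamma'$ be the first coordinates of $\bz,\bw,\bw'$, and let $\delta:=\bw\wedge\bz$. If $\gamma>0$, let $\vartheta$ be the slope of $\bw$. Then $(\delta,u,\gamma,\gamma',\vartheta)$ are coordinates on the frames with $\gamma>0$. The first coordinate and the slope of $\bz_\lambda$ are
\begin{equation}\label{eq:slope}
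u_\lambda=u+\lambda_1\gamma+\lambda_2\gamma',\qquad\theta_\lambda=\vartheta+\frac{\delta+\lambda_2}{2\gamma u_\lambda}.
\end{equation}

Choose a smooth compactly supported function $\psi$ on the space of all frames, whose sum over the frames of $\Lambda$ is $1$ whenever $F(\Lambda)\ne0$. There is a finite box in $\Z^2$ which, throughout the support of $\psi$, contains every $\lambda$ with $\bz_\lambda$ in the strip and $|\theta_\lambda|\le t_2$.

For a subset $\cP$ of the box, let $\chi_\cP$ be the indicator function of the event that $\cP$ is the set of $\lambda$ in the box with $\bz_\lambda$ in the strip. It is a linear combination of products of the functions $\one(u_\lambda\ge1)$ and $\one(u_\lambda\ge\sqrt2)$, with at most one factor for each $\lambda$. We have
$$
\psi F=\sum_\cP\psi\chi_\cP F_\cP,
$$
where $F_\cP$ is defined like $F$ from the points $\bz_\lambda$ with $\lambda\in\cP$. Every $\cP$ that occurs contains all integer points of its convex hull.

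Fix $\cP$ and a frame in the support of $\psi\chi_\cP$. Near this frame, either $F_\cP$ vanishes or
$$
F_\cP=\Omega\Big(\max_{\lambda\in\mathcal C_-}\theta_\lambda,\ \min_{\lambda\in\mathcal C_+}\theta_\lambda\Big),
$$
where $\mathcal C_\pm$ is the set of $\lambda\in\cP$ that attain $\theta_\pm$ at the fixed frame.

\emph{At most one of $\mathcal C_-$ and $\mathcal C_+$ has more than one element.} Otherwise, take two adjacent points from each. They span a convex quadrilateral with two opposite sides on distinct rays from the origin. It contains no other point of $\Lambda$, because no index in $\cP$ has slope strictly between $\theta_-$ and $\theta_+$. By Pick's theorem any three of its vertices span a triangle of area $\frac12$. Hence it is a parallelogram, and the two rays are parallel, a contradiction.

We now change the frame by a fixed element of $\mathrm{ASL}_2(\Z)$, which does not affect sums over all frames. We arrange that $\gamma>0$. If one of $\mathcal C_\pm$ has several elements, we also arrange that $\bw$ points along the corresponding ray, so that $\lambda_2$ is constant on that set. By \eqref{eq:slope}, the extremal slope is then attained at one end of the set or at the other, according to the sign of $\delta+\lambda_2$. The two values agree when $\delta+\lambda_2=0$. Thus locally
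$$
F_\cP=\Omega_1+(\delta+\lambda_2)_+\Omega_2
$$
with smooth $\Omega_1$ and $\Omega_2$.

A further partition of unity now writes $F(\Lambda)$ as the sum, over the frames of $\Lambda$, of finitely many functions $F_j$ of the form \eqref{eq:adm}. Their smooth factors depend also on $\vartheta$, and have compact support in $\{\gamma>0\}$.

\subsection{Unfolding}
The frames of $\Lambda_x$ are given by a point $(m,n)$ and the vectors $\bw=(c/M,M(d-2cx))$ and $\bw'=(c'/M,M(d'-2c'x))$ with $cd'-c'd=1$. Put $b=2cm+d$. Then $bc'\equiv-1\mmod c$ and
$$
\vartheta=N\Big(\frac b{2c}-m-x\Big),\qquad u=\frac b{2cM}-\frac\vartheta{M^3},\qquad\delta=cn-\frac{b^2}{4c}+\frac{c\vartheta^2}{N^2}.
$$
For fixed $(c,c',b,n)$, the sum over $m$ and the integral $N\int_0^1dx$ combine to $\int_\R d\vartheta$.

For each $x$ only $O(1)$ frames contribute. Dropping the last terms in $u$ and $\delta$ changes the continuous factors of $F_j$ by $O(M^{-3})$. As in the proof of \eqref{eq:orbit}, it changes the indicator functions only for a set of $x$ of measure $O(1/N)$. So the proposition holds with $G_j=\int F_j\,d\vartheta$. \qed

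\section{Proof of Proposition \ref{prop2}}

Let $N\le n<n'<2N$, and suppose that $\sqrt{n'}-\sqrt n=c+g$ with $c\in\Z$ and $g\ll1/N$. Then $c\ge1$ for large $N$. Put $b=n'-n-c^2$ and $U=b/(2c)$. Then
$$
n=U^2+\frac\delta c,\qquad n'=(U+c)^2+\frac\delta c,\qquad
g=\frac\delta c\Big(\frac1{\sqrt{n'}+U+c}-\frac1{\sqrt n+U}\Big).
$$
Since $U=\sqrt n+O(1/(cM))$, we have $\delta\ll1$. Conversely, $\delta\ll1$, $U\asymp M$ and $c\ll M$ imply $g\ll1/N$. In this range
\begin{equation}\label{eq:gap}
N|g|=\frac{|\delta|}{2u(u+\gamma)}+O(1/N).
\end{equation}

Fix $c$ and write $b=2cm+d$ with $d\mmod2c$ and $(d,c)=1$. Then $\delta\equiv-d^2/(4c)-dm\pmod c$. So each $d$ allows $O(1)$ values of $\delta$, and each of these determines $m$ modulo $c$. This gives $O(M)$ terms for each $c$, and the errors in \eqref{eq:gap} add up to $O(1)$.

Replacing $N\le n<n'<2N$ by $1\le u<\sqrt2-\gamma$ affects $O(1)$ values of $n$ or $n'$, and hence $O(M)$ terms. Gaps of length zero and terms with $\delta=0$ come from squares, and also number $O(M)$.

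It remains to show that, if $0<N|g|\le t_0<\frac12$, the two points are adjacent modulo $1$ exactly when $(b,c)=1$. Take $x=\sqrt n$ in Section \ref{se:prop1}. The two points, and all points between them, give points of $\Lambda_x$ in a trapezoid of area at most $t_0+o(1)<\frac12$. These must be collinear. The lattice points on that line correspond to the integers $U_j^2+\delta/c$, where $U_j=U+jc/(b,c)$. The difference $\sqrt{U_j^2+\delta/c}-U_j$ is strictly monotone in $j$. So the points in between are those with $0<j<(b,c)$. \qed

\section{Proof of Proposition \ref{prop4}}

We apply Lemma \ref{le:poisson} with $M\asymp X$. We have
\begin{equation}\label{eq:Ghat}
\widehat G(\xi_1,\xi_2;\gamma,\gamma')=\frac{e(-\xi_1\delta_0-\xi_2\beta)}{RH}\,\mathcal G\Big(\frac{\xi_1}R,\frac{\xi_2}H;\gamma,\gamma'\Big),
\end{equation}
where $\mathcal G$ is uniformly Schwartz in its first two variables, and each derivative in the last two costs a factor $J$.

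\subsection{The main term}
The terms $\widehat G(0,Mj;\gamma,\gamma')$ with $j\neq0$ are negligible, since $H\ll X^{1/2}$. The function $\gamma^{-1}\widehat G(0,0;\gamma,\gamma')$ is bounded, has gradient $O(J)$, and is supported in a bounded strip of width $O(1/J)$. So, for $d\ll M$, its sum over $(d/M)\Z^2$ equals $(M/d)^2$ times its integral, up to $O(M/d)$. By M\"obius inversion, the first sum in Lemma \ref{le:poisson} is $M^2I(G)+O(X\log X)$.

\subsection{Splitting the error term}
Consider first the terms $h=0$ of \eqref{eq:Theta}. Here $c=q\asymp X$ and $c'=q(y-a')$, and we may assume $|k|\lesssim R$. The Fourier coefficients of these terms are $O(1/(RH))$, and are negligible unless $|l|\lesssim J$. By Lemma \ref{le:weil} they contribute $\lesssim X^{3/2}$.

Split the other terms into dyadic ranges $H_1\le|h|<2H_1$, with the sign of $h$ fixed. Let $\Theta$ be one such piece of $\Theta_{k,q}$, and put
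$$
Q:=q/X,\qquad\Sigma(M):=\sum_lT_q(k,l)\widehat\Theta(l).
$$
By \eqref{eq:Ghat} we may assume that
\begin{equation}\label{eq:ranges}
|k|Q\lesssim R,\qquad|k|H_1\lesssim H .
\end{equation}
We shall prove that
\begin{equation}\label{eq:goal}
\|\Sigma\|_X\lesssim T_q^*(k)\,R\beta^{1/2}(|k|Q)^{-3/2}.
\end{equation}
By Lemma \ref{le:weil}, the sum of $T_q^*(k)Q^{-3/2}$ over $q\lesssim RX$ is $\lesssim X^{3/2}$. So summing \eqref{eq:goal} over $q$, $k$ and $H_1$ proves the proposition.

Put $z=y-a/h$. Then
$$
c=qhz,\qquad\gamma=\frac{qhz}M,\qquad\gamma'=\frac{h'}h\gamma-\frac q{hM}.
$$
The second frequency in \eqref{eq:Theta} is $kh/\gamma=kM/(qz)$, which does not depend on $h$. Therefore
$$
\Theta(y)=\sum_h\sum_{\substack{a\in\Z\\(a,h)=1}}\alpha_{h,a}(z,M)\,e\Big(-\frac{k\beta M}{qz}\Big),\qquad z=y-\frac ah .
$$
The amplitude $\alpha_{h,a}$ is a sum over $h'\equiv-\overline a\mmod h$ with $O(1)$ non-zero terms. It depends only on $a\mmod h$, has size $O(1/(RH))$, and is supported where
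$$
|z|\asymp z_0:=\frac1{QH_1}.
$$
We include in it a smooth cut-off to $M\asymp X$ that equals $1$ on $[X,2X]$.

We next bound its derivatives. The phase $kh^2/(4c^2q)\lesssim H^2/X^2$ is harmless. The operator $M\partial_M$ fixes $c$, so each application costs a factor $\lesssim J$. The operator $z\partial_z+M\partial_M$ fixes $\gamma$, and maps $\gamma'$ to $q/(hM)$ and $kq/c$ to $-kq/c$. So each application costs a factor
$$
\lesssim D:=1+|k|Q+JQ/H_1 .
$$
From \eqref{eq:ranges} and $J\ll H$ we get
\begin{equation}\label{eq:D}
DH_1\lesssim H_1+HQ\lesssim RH/|k| .
\end{equation}
Integration by parts shows that $\widehat\Theta(l)$ is negligible unless
$$
|l|\lesssim l_0:=(\beta H+D)QH_1 .
$$

\subsection{The case $Q>H_1$}
The fractions $a/h$ are $\gg H_1^{-2}>z_0$ apart, so $O(1)$ of them contribute for each $y$. Hence $\int_0^1|\Theta|^2\ll H_1^2z_0(RH)^{-2}$. Also $l_0\lesssim\beta HQ^2$ by \eqref{eq:D}. The Cauchy--Schwarz inequality and \eqref{eq:ranges} give, for every $M$,
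$$
\frac{|\Sigma(M)|^2}{T_q^*(k)^2}\lesssim\frac{\beta QH_1}{R^2H}\lesssim\frac{\beta Q}{R^2|k|}\lesssim\frac{\beta R^2}{|k|^5Q^3}.
$$
This implies \eqref{eq:goal}.

\subsection{The case $Q\le H_1$}
Now $D\lesssim H$, and so
\begin{equation}\label{eq:l0}
l_0+H_1^2\lesssim\beta H_1(HQ+H_1)\lesssim\beta H_1RH/|k| .
\end{equation}

We first bound the amplitudes in mean square. Fix $h$ and $\gamma$. As $M\asymp X$ varies, $\gamma'$ runs through an interval of length $\asymp Q/H_1$. Changing $h'$ by $1$ shifts this interval by $\asymp1/H_1$. So the image of $\sum_{h'\in\Z}dM/M$ under $\gamma'$ has density $\ll H_1(1+1/Q)$. Since $(\gamma,\gamma')$ is confined to a set of area $O(1/J)$,
\begin{equation}\label{eq:V}
V:=\sum_h\sum_{a\mmod h}\iint|\alpha_{h,a}(z,M)|^2\frac{dz}{|z|}\frac{dM}M\ll\frac{H_1^2(1+1/Q)}{J(RH)^2}.
\end{equation}

By Fourier inversion in $\log(M/|z|)$ and $\log|z|$,
$$
\alpha_{h,a}(z,M)=\omega(z/z_0)\iint\widetilde\alpha_{h,a}(s)\,(M/|z|)^{is_1}|z|^{is_2}\,ds_1ds_2 .
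$$
Here $\omega$ is a fixed smooth function, compactly supported in one open half-line. By the derivative bounds, we may restrict to $|s_1|\lesssim J$ and $|s_2|\lesssim D$. Put $V(s):=\sum_h\sum_{a\mmod h}|\widetilde\alpha_{h,a}(s)|^2$. The Cauchy--Schwarz inequality and Plancherel's theorem give, over this range,
\begin{equation}\label{eq:sep}
\iint V(s)^{1/2}\,ds_1ds_2\lesssim(JDV)^{1/2}.
\end{equation}

Fix $s$ in this range. Its contribution $\Sigma_s(M)$ to $\Sigma(M)$ is, up to a negligible error,
$$
M^{is_1}\int g(z)\,\omega(z/z_0)|z|^{i(s_2-s_1)}e\Big(-\frac{k\beta M}{qz}\Big)dz,
$$
where
$$
g(z):=\sum_{|l|\le X^\eps l_0}T_q(k,l)\,e(-lz)\sum_h\sum_{a\mmod h}\widetilde\alpha_{h,a}(s)\,e\Big(-\frac{la}h\Big).
$$
The function $g$ is $1$-periodic and does not depend on $M$. Plancherel's theorem in $M$, with dual variable $k\beta/(qz)$, therefore gives
$$
\|\Sigma_s\|_X^2\ll\frac{Qz_0^2}{|k|\beta}\int_{|z|\ll z_0}|g(z)|^2dz\ll\frac{1+1/Q}{|k|\beta QH_1^2}\int_0^1|g(z)|^2dz .
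$$
The large sieve inequality for the Farey fractions $a/h$ (see \cite[Theorem 7.7]{IK}) yields
$$
\int_0^1|g(z)|^2dz\lesssim T_q^*(k)^2\,(l_0+H_1^2)\,V(s).
$$
We combine these bounds with \eqref{eq:l0}, \eqref{eq:V} and \eqref{eq:sep} through Minkowski's inequality, and then use \eqref{eq:D}. The result is
$$
\frac{\|\Sigma\|_X^2}{T_q^*(k)^2}\lesssim\frac{(1+1/Q)^2}{|k|Q}\cdot\frac{DH_1}{(RH)^2}\cdot\frac{RH}{|k|}\lesssim\frac{(1+Q)^2}{|k|^3Q^3}.
$$
As $1+Q\lesssim R$, this proves \eqref{eq:goal}. \qed

\section{Proof of Proposition \ref{prop3}}

The substitutions
$$
(b,n)\mapsto(b+2c^2,\ n+b+c^2),\qquad(b,n)\mapsto\big(b+2cc',\ n+c'^2+(bc'+1)/c\big)
$$
change $(\delta,u)$ into $(\delta,u+\gamma)$ and $(\delta+1,u+\gamma')$. So $\cS$ and $I$ are invariant under the change of variables
\begin{equation}\label{eq:rebase}
(\delta,u)\mapsto(\delta+\lambda_2,\ u_\lambda),\qquad u_\lambda:=u+\lambda_1\gamma+\lambda_2\gamma',\quad\lambda\in\Z^2 .
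\end{equation}
We may assume that $\beta_\lambda=\beta+O(1)$ for all $\lambda$, since otherwise the corresponding factor is constant on the support of $\psi$.

Fix a smooth function $\phi$ with values in $[0,1]$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\phi_H(y):=\phi(Hy)$, and let $H_*\asymp X^{1/2}$ be a power of two. Define $G^\sharp$ by replacing each factor $\one(y\ge0)$ in \eqref{eq:adm} by $\phi_{H_*}(y)$, and $y_+$ by $y\phi_{H_*}(y)$.

Up to \eqref{eq:rebase}, the function $|G-G^\sharp|$ is majorized by $O(1)$ non-negative atoms of type $(1,H_*,1)$, plus $H_*^{-1}$ times one of type $(1,1,1)$. This majorant has $I\ll X^{-1/2}$. So Proposition \ref{prop4} gives $\|\cE(G-G^\sharp;\cdot)\|_X\lesssim\beta^{1/2}X^{3/2}$.

Order $\mathcal L$ and put $y_\lambda=u_\lambda-\beta_\lambda$. With $H$ running over powers of two,
$$
\prod_\lambda\phi_{H_*}(y_\lambda)=\prod_\lambda\phi_1(y_\lambda)+\sum_{1\le H<H_*}\sum_\lambda(\phi_{2H}-\phi_H)(y_\lambda)\prod_{\lambda'<\lambda}\phi_{2H}(y_{\lambda'})\prod_{\lambda'>\lambda}\phi_H(y_{\lambda'}).
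$$
For each $H$ and $\lambda$, we telescope the product over $\lambda'\ne\lambda$ in the same way. Each resulting term is smooth at a scale $1/J$ with $J\le2H$. If $J>1$, it is supported where $y_{\lambda'}\ll1/J$ for some $\lambda'\ne\lambda$. As $y_\lambda\ll1/H$, we then have $y_{\lambda'}-y_\lambda\ll1/J$, and this difference is a non-constant affine function of $(\gamma,\gamma')$.

Similarly, $y\phi_{H_*}(y)$ is $y\phi_1(y)$ plus the sum of the functions $y(\phi_{2R}-\phi_R)(y)$. These have size $O(1/R)$ and are supported in $|y|\le1/R$.

After applying \eqref{eq:rebase} to each term, we have written $G^\sharp$ as a sum of $O(\log^3X)$ functions. Each is $R^{-1}$ times an atom of some type $(R,H,J)$ and of height $\asymp\beta$. Proposition \ref{prop4} completes the proof. \qed

\section{Proof of Proposition \ref{prop5}}

As in \cite{S2,BV}, we expand $F$ along the fibres:
$$
F(L+\bz)=\sum_{\bw\in L}\widetilde F(L,\bw)\,e(\bw\wedge\bz).
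$$
The second hypothesis gives
\begin{equation}\label{eq:decay}
\widetilde F(L,\bw)\ll(1+|\bw|/R)^{-3}.
\end{equation}
We have $\Lambda_x=L_x+((x-a)/K,-Kx^2)$, where $L_x=\{(c/K,K(d-2cx)):c,d\in\Z\}$.

\subsection{The main term}
The lattice $L_x$ runs twice through the closed horocycle of length $K^2$. By \cite[Theorem 1]{S1}, in the form stated in \cite[\S1.2]{S2}, the mean of a function over this horocycle differs from its integral by $O(K^{-1}\log^3K)$ times the supremum of its derivatives of order at most $4$. So $\bw=0$ contributes $\int F+O(R^4K^{-1+\eps})$. By \eqref{eq:decay}, the other vectors with $c=0$ contribute $O(R/K)$.

\subsection{The error term}
For $\bw=(\gamma,\tau)$ with $\gamma>0$, and for $\rho\in\R/\Z$, let $L$ be spanned by $\bw$ and $\rho\bw+(0,1/\gamma)$. Put
$$
F_k(\gamma,\tau,\rho):=\widetilde F(L,k\bw)=\sum_lF_{k,l}(\gamma,\tau)e(l\rho).
$$
Write each remaining vector of $L_x$ as $k(c/K,\tau)$ with $\tau=K(d-2cx)$, $c\ge1$ and $(c,d)=1$. Then $\rho=-\overline d/c$. After grouping $d$ modulo $2c$, these vectors contribute
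$$
\sum_{k\ne0}\sum_{c\ge1}\frac1{2cK}\sum_{\substack{d\mmod2c\\(d,c)=1}}e\Big(-\frac{kd^2}{4c}\Big)\int_\R F_k\Big(\frac cK,\tau,-\frac{\overline d}c\Big)e\Big(\frac{k\tau^2}{4cK^2}+\frac{ka\tau}K\Big)d\tau .
$$
By \eqref{eq:decay}, the terms $c\le R$ give $O(R^2K^{-1}\log K)$. The rest is at most
\begin{equation}\label{eq:rest}
\sum_{k\ne0}\sum_{c>R}\frac{T_c^*(k)}{cK}\sum_l\int|F_{k,l}(c/K,\tau)|\,d\tau .
\end{equation}

Derivatives of $F$ along translations multiply $F_k$ by constant multiples of $k\gamma$ and $k\tau$. The derivative $\partial_\rho$ is induced by the element $\bz\mapsto(\bw\wedge\bz)\bw$ of $\mathfrak{sl}_2(\R)$, whose entries are quadratic in $\bw$. So multiplication of $F_{k,l}$ by $k^2l$ is induced by a fixed operator of order three. Put
$$
w_{k,l}:=\Big(1+\frac{k^2\gamma^2}{R^2}\Big)\Big(1+\frac{k^2\tau^2}{R^2}\Big)\Big(1+\frac{k^4l^2}{R^6}\Big),\qquad
\Phi_k(\gamma):=\sum_l\int w_{k,l}|F_{k,l}|^2d\tau .
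$$
Parseval's identity and Siegel's unfolding give $\sum_{k\ne0}\int|F_k|^2\,d\gamma\,d\tau\,d\rho\ll\|F\|_2^2$. Applying this to the derivatives of $F$, we get
$$
\sum_{k\ne0}\int_0^\infty\Phi_k(\gamma)\,d\gamma\ll \mathcal A^2 .
$$

The diagonal subgroup acts through $\gamma\partial_\gamma-\tau\partial_\tau$. Let $\Phi_k^\dagger$ be defined like $\Phi_k$ from $R^{-1}$ times the corresponding derivative of $F$. It satisfies the same bound, and integration by parts in $\tau$ gives $|\gamma\Phi_k'|\ll R(\Phi_k+\Phi_k^\dagger)$. For $c>R$ it follows that
$$
\Phi_k(c/K)\ll K\int_{c/K}^{(c+1)/K}(\Phi_k+\Phi_k^\dagger)\,d\gamma,
\qquad\text{so}\qquad\sum_{k\ne0}\sum_{c>R}\Phi_k(c/K)\ll K\mathcal A^2 .
$$
Also $\sum_l\int w_{k,l}^{-1}d\tau\ll R^4|k|^{-1}(1+|k|\gamma/R)^{-2}$. By the Cauchy--Schwarz inequality and Lemma \ref{le:weil}, the sum \eqref{eq:rest} is
$$
\ll\frac{\mathcal AR^2}{K^{1/2}}\Big(\sum_{k,c}\frac{T_c^*(k)^2}{c^2|k|}\Big(1+\frac{|k|c}{RK}\Big)^{-2}\Big)^{1/2}\ll \mathcal AR^2K^{-1/2+\eps}.
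$$
This completes the proof. \qed

\section{Proof of Theorem \ref{thm1}}

We first show that there is a constant $C_f$ with
\begin{equation}\label{eq:ms}
\|S_f(M^2)-C_fM^2\|_X\lesssim X^{3/2}.
\end{equation}
If $f$ is supported in $(0,\infty)$, this follows from Propositions \ref{prop1} and \ref{prop3}. By linearity it remains to treat $f$ supported in $(-\frac12,\frac12)$.

We start from Proposition \ref{prop2} and split smoothly into ranges $c\asymp\Gamma M$, with $\Gamma=1,\frac12,\frac14,\dots$. The ranges with $\Gamma<X^{-1/2}$ contribute $O(X^{3/2})$. Fix $\psi_1\in C_c^\infty(\R)$ with $\sum_{j\in\Z}\psi_1(\cdot+j)=1$. In each of the other ranges insert
$$
\one((b,c)=1)=\sum_{c':\,bc'\equiv-1\mmod c}\psi_1(c'/c),
$$
and rescale $u$, $\gamma$ and $\gamma'$ by using $\Gamma M$ in place of $M$. Apart from smooth cut-offs, the weight becomes
$$
f\Big(\frac{|\delta|}{2\Gamma^2u(u+\gamma)}\Big)\,\one(u\ge1/\Gamma)\,\big(1-\one(u+\gamma\ge\sqrt2/\Gamma)\big).
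$$
The first factor has the form $f_1+\delta_+f_2$, where $f_1$ and $f_2$ are smooth uniformly in $\Gamma$. A partition of unity in $u$ turns the weight into $O(1/\Gamma)$ admissible weights of height $O(1/\Gamma)$, and $1/\Gamma\le\Gamma X$.

By Proposition \ref{prop3}, the error from this range is $\lesssim\Gamma^{-1}\Gamma^{-1/2}(\Gamma X)^{3/2}=X^{3/2}$. Its main term is $C_\Gamma M^2$, where $C_\Gamma\ll\Gamma$ does not depend on $X$. Summing over $\Gamma$ proves \eqref{eq:ms}.

By \eqref{eq:EM} we must have $C_f=\int fP$. Put $\Delta(N):=NE_f(N)$. Adding or removing one point changes at most three terms of $S_f$. Together with the smoothness of $f$, this gives
\begin{equation}\label{eq:lip}
\Delta(N)-\Delta(N')\ll1+|N-N'|\qquad(N\asymp N').
\end{equation}
So \eqref{eq:ms} implies $\sum_{Y\le N<2Y}|\Delta(N)|^2\ll Y^{5/2+\eps}$, which is the first claim.

Finally, suppose that $|\Delta(N)|$ is large. By \eqref{eq:lip}, $|\Delta(N')|\ge\frac12|\Delta(N)|$ for $\gg|\Delta(N)|$ integers $N'\asymp N$. Hence $|\Delta(N)|^3\ll N^{5/2+\eps}$, which is the last claim. \qed

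\section{Proof of Theorem \ref{thm2}}

In this section $M=\sqrt Y$. By Proposition \ref{prop2},
$$
\int W(y)S_f(yY)\,dy=\cS\big(G(\delta,u,\gamma)\psi_1(\gamma'/\gamma);M\big)+O(M).
$$
Here, with $\mu_0=1+\sqrt2$,
$$
G(\delta,u,\gamma):=\one(u\ge\mu_0\gamma)\int_{(u+\gamma)^2/2}^{u^2}W(y)f\Big(\frac{y|\delta|}{2u(u+\gamma)}\Big)dy .
$$
On the closed region $u\ge\mu_0\gamma\ge0$ this function is smooth and compactly supported, and it vanishes when $u=\mu_0\gamma$. Hence $\widehat G=e(-\xi_2\mu_0\gamma)\,\mathcal G(\xi_1,\xi_2,\gamma)$, where
\begin{equation}\label{eq:symbol}
(\xi_1\partial_{\xi_1})^{j_1}(\xi_2\partial_{\xi_2})^{j_2}\partial_\gamma^{j_3}\mathcal G\ll(1+|\xi_1|)^{-10}(1+|\xi_2|)^{-2}.
\end{equation}

We apply Lemma \ref{le:poisson}, in which the factors $\psi_1$ sum to $1$. The first sum there is
$$
2M\sum_c\frac{\varphi(c)}c\,\widehat G(0,0;c/M)+O(1)=CY+O(M\log M)
$$
for a constant $C$.

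Next we remove the factor $e(kh^2/(4c^2q))$ from \eqref{eq:Theta}. In \eqref{eq:poisson}, the integer $m=cj+rd$ runs $2(c,r)$ times through the multiples of $(c,r)$. So the removal costs
$$
\ll\sum_{c\ll M}\sum_{r\ne0}\Big(1+\frac{|r|}c\Big)^{-2}(c,r)\sum_{\substack{m\ne0\\(c,r)\mid m}}\min\Big(\frac1{m^2},\frac1{c^2|r|}\Big)\ll M^{1/2}.
$$
Put $Q=q/M$, and let $c_h(l)$ be Ramanujan's sum. After the removal,
\begin{multline}\label{eq:coeff}
\widehat\Theta_{k,q}(l)=\one(l=0)\frac{\widehat G(k,0;Q)}Q\\
+\frac1Q\sum_{h\ne0}\frac{c_{|h|}(l)}{|h|}e(-kh\mu_0)\int_0^\infty\mathcal G\Big(\frac{kQ}\gamma,\frac{kh}\gamma,\gamma\Big)e\Big(-\frac{l\gamma}{Qh}\Big)\frac{d\gamma}\gamma .
\end{multline}

\subsection{The terms $l\ne0$}
By \eqref{eq:symbol}, the $j$th derivative of $\gamma^{-1}\mathcal G(kQ/\gamma,kh/\gamma,\gamma)$ is $\ll\gamma^{1-j}(kh)^{-2}(1+Q)^{-10}$. We split the integral smoothly at $\gamma=Q|h/l|$ and integrate by parts three times above this point. The integral is then seen to be
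$$
\ll(kh)^{-2}(1+Q)^{-10}\min(1,Q|h/l|)^2 .
$$
Since $|c_h(l)|\le(h,l)$ and $\min(1,x)^2\le x^{3/2}$, we get
$$
\widehat\Theta_{k,q}(l)\ll Q^{1/2}(1+Q)^{-10}k^{-2}|l|^{-3/2+\eps}.
$$
By Lemma \ref{le:hooley}, these terms contribute $O(M^{3/2}(\log M)^{-1/65})$.

\subsection{The terms $l=0$}
Write $\widehat\Theta_{k,q}(0)=\Psi_k(Q)$. Then $|\Psi_k|+Q|\Psi_k'|\ll Q^{-1}(1+Q)^{-10}k^{-2}$. By Lemma \ref{le:gauss} and partial summation, these terms contribute $\mathfrak s_W(f)M^{3/2}+O(M^{13/10})$, where
$$
\mathfrak s_W(f):=\sum_{k\ne0}\mathfrak a(k)\int_0^\infty Q^{1/2}\Psi_k(Q)\,dQ .
$$
Thus
$$
\int W(y)S_f(yY)\,dy=CY+\mathfrak s_W(f)Y^{3/4}+O\big(Y^{3/4}(\log Y)^{-1/65}\big),
$$
and $C=\int fP\cdot\int yW(y)\,dy$ by \eqref{eq:EM}.

The map $W\mapsto\mathfrak s_W(f)$ is a distribution on $(0,\infty)$. It is homogeneous, since dilating $W$ has the same effect as dilating $Y$. Therefore $\mathfrak s_W(f)=\mathfrak s(f)\int W(y)y^{3/4}dy$ for a constant $\mathfrak s(f)$. We replace $W(y)$ by $W(y)/y$ and use \eqref{eq:lip} to pass to integers $N$. This gives the asymptotic formula of the theorem.

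\subsection{Non-vanishing}
Let $f,W\ge0$ be non-zero, and let $f_\lambda=f(\cdot/\lambda)$ with $\lambda<1$. Passing from $f$ to $f_\lambda$ replaces $\widehat G(\xi_1,\xi_2;\gamma)$ by $\lambda\widehat G(\lambda\xi_1,\xi_2;\gamma)$. So the terms $h\ne0$ of \eqref{eq:coeff} contribute a constant multiple of $\lambda^{1/2}$ to $\mathfrak s_W(f_\lambda)$. The remaining term contributes
$$
\frac{12\lambda}{\pi^2}\sum_{k\ge1}\frac{r(k)}{\sqrt k}\,\widehat g(\lambda k),\qquad g(\delta):=\iint G(\delta,u,\gamma)\,\frac{du\,d\gamma}{\sqrt\gamma},
$$
where $r(t^2m):=tm/\sigma(m)$ for square-free $m$. The function $g$ is even, non-negative, non-zero and smooth, with compact support away from $0$.

A standard convolution argument gives $\sum_{m\le y}\mu^2(m)m/\sigma(m)=C_1y+O(y^{2/3})$ with $C_1>0$. Summing over $t$ gives $\sum_{k\le y}r(k)=\frac12C_1y\log y+O(y)$. Moreover $\int_0^\infty y^{-1/2}\widehat g(y)\,dy=\frac12\int|\delta|^{-1/2}g(\delta)\,d\delta$. Partial summation now yields
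$$
\mathfrak s_W(f_\lambda)=\frac{3C_1}{\pi^2}\,\lambda^{1/2}\log\frac1\lambda\int\frac{g(\delta)}{|\delta|^{1/2}}\,d\delta+O(\lambda^{1/2}),
$$
which is positive for small $\lambda$. For such $\lambda$, take $W$ supported in $(1,2)$. The Cauchy--Schwarz inequality shows that the left-hand side in Theorem \ref{thm1} is $\gg Y^{-1/4}$ for the test function $f_\lambda$. \qed

\section{Proof of Theorem \ref{thm3}}

Put $T=1+t$. We may assume that $K$ is large and that $T\le K^{1/10}$. For $\bz=(u,v)$ write $\theta_\bz=v/p_\kappa(u)$. For a locally finite family $Z$ of points in the plane, let
$$
F(Z):=\#\{\bz\in Z\cap\cT(0,1):Z\cap\cT(\theta_\bz,\theta_\bz+t)=\emptyset\}.
$$
We shall use the unfolding identity
\begin{equation}\label{eq:palm}
\int_{\mathcal X}\sum_{\bz\in\Lambda}\Psi(\bz,\Lambda-\bz)\,d\Lambda=\int_{\R^2}\int\Psi(\bz,L)\,d\nu(L)\,d\bz .
\end{equation}
The maps $(u,v)\mapsto(u,v-\theta p_\kappa(u))$ lie in $\mathrm{ASL}_2(\R)$. So \eqref{eq:palm} shows that $\int_{\mathcal X}F=D_\kappa(t)$.

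\subsection{Perturbations}
An \emph{$\eta$-perturbation} moves each point $\bz$ by at most $\eta(1+|\bz|)$. Let $C$ be a large absolute constant, and let $1/K\le\eta\le1/C$. Call $\bz=(u,v)\in\Lambda$ \emph{unstable} in either of the following cases:
\begin{enumerate}
\item[(i)] $\bz$ is within $C\eta$ of the boundary of $\cT(0,1)$;
\item[(ii)] $\bz\in\cT(0,1)$ does not satisfy (i), and another point of $\Lambda$ is within $\eta_\bz:=C\eta T/p_\kappa(u)$ of the boundary of $\cT(\theta_\bz,\theta_\bz+t)$.
\end{enumerate}
Let $b_\eta(\Lambda)$ be the number of unstable points. If $\bz\in\cT(0,1)$ does not satisfy (i), then $p_\kappa(u)\ge2C\eta$, and an $\eta$-perturbation changes $\theta_\bz$ by $O(\eta/p_\kappa(u))$. The other relevant points move by $O(\eta T)$. Therefore
\begin{equation}\label{eq:pert}
|F(Z)-F(\Lambda)|\le b_\eta(\Lambda)\qquad\text{for every $\eta$-perturbation $Z$ of $\Lambda$.}
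\end{equation}
We claim that
\begin{equation}\label{eq:bad}
\int_{\mathcal X}b_\eta\ll\eta T^2,\qquad\int_{\mathcal X}b_\eta^2\ll\eta T^3\log^2K,\qquad\int_{\mathcal X}F^2\ll1 .
\end{equation}

In case (ii), the lattice $L=\Lambda-\bz$ has a non-zero point in a set $\mathcal B_\bz$. This set is a union of four rectangles of dimensions $O(\eta_\bz)\times O(T)$, and lies in a disc of radius $C'T$ about the origin. Note that $\int_{\cT(0,1)}\eta_\bz\,d\bz\ll\eta T$. The first bound now follows from \eqref{eq:palm} and Siegel's formula.

Let $s(L)$ be the length of a shortest non-zero vector of $L$. Both $F$ and $b_\eta$ are at most the number of points in a fixed disc, which is $O(1/s(L))$. Since $\int s^{-1}d\nu<\infty$, the third bound follows from \eqref{eq:palm}. For the same reason, case (i) contributes $O(\eta)$ to the second.

It remains to integrate $1/s(L)$ over the lattices with a non-zero point in $\mathcal B_\bz$. By Siegel's formula, those with $s(L)\ge1/(C'T)$ give $O(T^2\eta_\bz)$, and those with $s(L)<\eta$ give $O(\eta)$. For the others, every point of $L\cap\mathcal B_\bz$ is a multiple of a shortest vector. They give
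$$
\ll\sum_{1\le j\le C'T/\eta}\int\one(j\bw\in\mathcal B_\bz)\frac{d\bw}{|\bw|}=\sum_{1\le j\le C'T/\eta}\frac1j\int_{\mathcal B_\bz}\frac{d\bw}{|\bw|}\ll\eta_\bz\log^2K .
$$
Integrating over $\bz$ proves \eqref{eq:bad}.

\subsection{Conclusion}
Let $\Lambda_x$ be as in Proposition \ref{prop5} with $a=\sqrt A$, and let $R\asymp K^{1/5}$ be a power of two. Consider the points $(u,v)$ of $\Lambda_x$ of norm at most $CT$ with $m+x\ge\frac12$. For these $n\geq1$. Let $Z_x$ be obtained by moving each of them to
$$
(u',v')=\Big(\frac{\sqrt n-\sqrt A}K,\ \frac{2\sqrt n\,v}{\sqrt n+m+x}\Big).
$$
The displacement is $O(T^2/K)$, so $Z_x$ is a $(1/R)$-perturbation of $\Lambda_x$. We have $v'/p_\kappa(u')=(B-A)(\sqrt n-m-x)$, and $0\le u'<1$ exactly when $A\le n<B$. The points that are not moved lie outside $\cT(0,T)$. Hence $\int_0^1F(Z_x)\,dx$ is the proportion in the theorem, up to an error $O(1/K)$ caused by the perfect squares.

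Let $\phi_R$ be a smooth probability density on $\mathrm{ASL}_2(\R)$, supported on maps $g$ such that $g$ and $g^{-1}$ are $(1/R)$-perturbations. We choose it so that its derivatives of order $j$ have $L^1$-norm $O(R^j)$. For such $g$, the family $Z_x$ is a $(3/R)$-perturbation of $g^{-1}\Lambda_x$. Averaging \eqref{eq:pert} over $g$ gives
$$
|F(Z_x)-(\phi_R*F)(\Lambda_x)|\le(\phi_R*b_{3/R})(\Lambda_x).
$$
With $R_0$ a large fixed power of two, and $R'$ running over powers of two, write
$$
\phi_R*F=\phi_{R_0}*F+\sum_{R_0\le R'<R}(\phi_{2R'}-\phi_{R'})*F .
$$

We apply Proposition \ref{prop5} to each of these terms, and to $\phi_R*b_{3/R}$. Its second hypothesis holds up to a constant, because the mean over $\bz$ of the number of points of $L+\bz$ in a disc is the area of the disc. The kernel $\phi_{2R'}-\phi_{R'}$ and its derivatives have integral zero. So, by \eqref{eq:pert} and \eqref{eq:bad}, the term $R'$ satisfies the first hypothesis with parameter $R'$ and
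$$
\mathcal A\ll\|b_{3/R'}\|_2\ll(T^3/R')^{1/2}\log K .
$$
The same bound, with $R'=R$, holds for $\phi_R*b_{3/R}$. For $\phi_{R_0}*F$ we have $\mathcal A\ll1$. Altogether
$$
\int_0^1F(Z_x)\,dx-D_\kappa(t)\ll K^\eps\Big(\frac{T^2}R+\frac{T^{3/2}R^{3/2}}{K^{1/2}}+\frac{R^4}K\Big)\ll T^2K^{-1/5+\eps},
$$
as required. \qed

\end{document}
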